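# The $e^{r^{4/3}}$ threshold for long-time asymptotics and ancient solutions of the heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a complete Riemannian manifold with volume growth $V(r)$. We prove that if $\int^\infty (r/\log V(r))^3\,dr=\infty$, then every $L^1$ solution of the heat equation is asymptotic in $L^1$ to a fixed harmonic function times the heat kernel, and every bounded ancient solution is stationary. If $\log V(r)=o(r^{4/3})$, then every ancient solution of polynomial growth is a polynomial in time, and the Colding–Minicozzi dimension bound holds. No curvature assumption is made, and both volume conditions are sharp. For the Caffarelli–Silvestre extension problem, the $L^1$ asymptotics hold on every manifold. These results answer questions of Lin–Qiu–Sun–Zhang, of Lessa and of Papageorgiou.

## 1. Introduction

Throughout, $M$ is a connected Riemannian manifold without boundary, with a measure $\mu$ of smooth positive density. The main case is the Riemannian measure. Let $\Delta$ be the associated Laplacian, $P_t$ the minimal heat semigroup and $h_t(x,y)$ its kernel. Fix $o\in M$ and write
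$$h_t=h_t(o,\cdot),\qquad |x|=d(o,x),\qquad B_r=\{|x|<r\},\qquad V(r)=\max\{e,\mu(B_r)\}.$$

The manifold is *stochastically complete* if $P_t1=1$, and *Liouville* if its bounded harmonic functions are constant. An *ancient solution* is a smooth solution of $\partial_tU=\Delta U$ on $(-\infty,0]\times M$. For $d\ge0$, let $\mathcal P_d$ be the space of ancient solutions with $|U|\le C(1+|x|+\sqrt{|t|})^d$, and let $\mathcal H_d$ be the space of harmonic functions with $|H|\le C(1+|x|)^d$.

### 1.1 Known results

**Long-time asymptotics.** On $\mathbb R^n$, every $f\in L^1$ satisfies
$$\Big\|P_tf-\Big(\int f\Big)h_t\Big\|_1\to0\qquad(t\to\infty).\tag{1}$$
Grigor'yan, Papageorgiou and Zhang [GPZ] extended this to manifolds with two-sided Li–Yau bounds. On hyperbolic space (Vázquez [Vz]) and on symmetric spaces of noncompact type (Anker, Papageorgiou and Zhang [APZ]), (1) holds for radial data and fails in general. Papageorgiou [P1] proved the same for the extension problem. She also treated the distinguished Laplacian, leaving the case of general $L^1$ data open.

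For non-radial data, the constant $\int f$ can be replaced by a time-independent *mass function*. This was shown in [P2] for weighted $L^1$ data on symmetric spaces; see also [CGM] for hyperbolic space. These works use precise information about the heat kernel. They leave open on which manifolds such a description is valid.

**Bounded ancient solutions.** These are known to be stationary under bounded geometry (Varopoulos, Kaimanovich; see [Le]). The same holds under a parabolic Harnack inequality [CW], and in particular when the Ricci curvature is bounded below (see also [Mo]). Kaimanovich gave a counterexample with $\log V(r)\asymp r^2$, presented in [Le]. Lessa [Le, §1.2] recorded as open whether a Liouville manifold can carry a nonconstant bounded ancient solution. Rösler [Ro] settled the corresponding problem for one-dimensional diffusions.

**Ancient solutions of polynomial growth.** Lin and Zhang [LZ] showed that these are polynomials in $t$ under volume doubling and a mean value inequality. Colding and Minicozzi [CM] proved this under polynomial volume growth, together with the optimal bound (2) below. Lin, Qiu, Sun and Zhang [LQSZ] treated a class of manifolds with Gaussian upper bounds and $\log V(r)=O(\log^2r)$. They asked whether the conclusion holds when the Ricci curvature is bounded below by a negative constant [LQSZ, §1, Remark 3].

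### 1.2 New results

In §3 we attach to each $f\in L^1(M)$ a harmonic function $m_f$, its *mass function*. It depends linearly on $f$ and satisfies $\|m_fh_t\|_1\le\|f\|_1$.

**Theorem A.** *Let $M$ be complete and suppose that*
$$\int_1^\infty\Big(\frac r{\log V(r)}\Big)^3dr=\infty.\tag{V}$$
*Then the following hold.*

1. *$\|P_{t+s}f-P_tf\|_1\to0$ as $t\to\infty$, for all $f\in L^1$ and $s>0$.*
2. *Every bounded ancient solution is independent of time.*
3. *$\|P_tf-m_fh_t\|_1\to0$ as $t\to\infty$, for all $f\in L^1$.*
4. *A function $f\in L^1$ satisfies (1) if and only if*
$$\int fH=H(o)\int f\quad\text{for every bounded harmonic function }H.\tag{M}$$
*In particular, (1) holds for all $f\in L^1$ if and only if $M$ is Liouville.*

Condition (V) holds if $V(r)\le e^{Cr^{4/3}}$ for large $r$. It lies between the classical tests $\int^\infty r\,dr/V(r)=\infty$ for recurrence and $\int^\infty r\,dr/\log V(r)=\infty$ for stochastic completeness (see [Gr]).

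**Theorem B.** *Let $M$ be complete with $\log V(r)=o(r^{4/3})$. Then every $U\in\mathcal P_d$ is a polynomial in $t$ of degree at most $d/2$, and*
$$\dim\mathcal P_d\le\sum_{0\le j\le d/2}\dim\mathcal H_{d-2j}.\tag{2}$$

A lower Ricci bound gives $\log V(r)=O(r)$ for the Riemannian measure. So Theorem B answers the question of [LQSZ] affirmatively.

Both volume conditions are sharp. In the next theorem, $\mu$ is the Riemannian measure.

**Theorem C.** *(a) Let $L>0$ be a function on $[1,\infty)$ such that $L(r)/r$ is nondecreasing and $\int_1^\infty(r/L(r))^3dr<\infty$. There is a complete, stochastically complete, Liouville $3$-manifold with $\log V(r)\le L(r)$ for large $r$ that carries a nonconstant, bounded, time-periodic solution of the heat equation. On it, some $f\in L^1$ admits no measurable function $m$ with $\|P_tf-mh_t\|_1\to0$.*

*(b) For every $\varepsilon>0$ there is a complete $3$-manifold with $\log V(r)\le\varepsilon r^{4/3}$ for large $r$ such that, for every $d>0$, $\dim\mathcal H_d\le2$ and $\dim\mathcal P_d=\infty$.*

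Part (a) answers Lessa's question.

For the extension problem there is no threshold. Given a probability density $\eta$ on $(0,\infty)$, put
$$Q_\lambda=\int_0^\infty P_{\lambda s}\,\eta(s)\,ds,\qquad q_\lambda=\int_0^\infty h_{\lambda s}\,\eta(s)\,ds.$$
The choice $\eta(s)=s^{-1-\sigma}e^{-1/(4s)}/(4^\sigma\Gamma(\sigma))$, $\lambda=t^2$ gives the solution operator of the Caffarelli–Silvestre extension problem of order $\sigma\in(0,1)$; see [ST]. The one-sided stable density with $\lambda=t^{1/\sigma}$ gives $e^{-t(-\Delta)^\sigma}$.

**Theorem D.** *On every $M$ and for every $f\in L^1$,*
$$\|Q_\lambda f-m_fq_\lambda\|_1\to0\qquad(\lambda\to\infty).$$
*If $M$ is stochastically complete, then $m_f$ can be replaced by $\int f$ if and only if (M) holds.*

In §6 we compute $m_f$ on symmetric spaces and settle the question left open in [P1].

### 1.3 Methods

The main contributions are Theorems A(1), B and C. The argument for A(1) compares two Fisher informations of a positive solution $u$:
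$$I=\int\frac{(\partial_tu)^2}u,\qquad J=\int\frac{|\nabla u|^2}u.$$
Formally they satisfy $(1/I)'\ge2/J$, with no curvature term, while $\int J\,dt$ is controlled by $\log V$. Section 2 proves a localized form of this. The entropy estimate follows Nash [Na]. The escape estimate follows Davies [Da], and the dyadic time steps follow Grigor'yan's test for stochastic completeness.

Theorem B uses $L^p$ norms with $p\ge\log V(R)$ on the ball $B_R$. It rests on a localized form of the $L^p$ sector estimate of Bakry [Ba] and Liskevich–Perelmuter [LP]. Section 3 uses classical ideas on the Poisson boundary and zero–two laws; see Derriennic [De].

We use the following standard facts [Gr].

* **(F1)** The heat kernel is smooth, positive and symmetric, and $P_t$ contracts every $L^p$. Distributional solutions of the heat equation are smooth, and bounded families of solutions are locally precompact. Positive harmonic functions satisfy a local Harnack inequality.
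* **(F2)** If $M$ is stochastically complete, bounded solutions satisfy $U(t+s)=P_sU(t)$.
* **(F3)** If $z,F\ge0$ are smooth and $(\partial_t-\Delta)z=F$, then $z(t)\ge P_{t-s}z(s)+\int_s^tP_{t-r}F(r)\,dr$. This is the maximum principle on an exhaustion of $M$.
* **(F4)** For $\varphi\ge0$ and $0<t\le T$, the integrated maximum principle gives
$$\int(P_t\varphi)^2e^{-|x|^2/(2(2T-t))}\le\int\varphi^2e^{-|x|^2/(4T)}.$$

## 2. Proof of Theorem A(1)

**Lemma 1.** *Let $M$ be complete and let $0\le\varphi\in L^2$ vanish outside $B_R$. For $t>0$,*
$$\int_{B_{2R}}P_t\varphi\ \ge\ \int\varphi-\frac{2\sqrt t}R\,V(2R)^{1/2}e^{-R^2/(32t)}\|\varphi\|_2 .$$

*Proof.* Put $v=P_s\varphi$, $a=R/(8t)$ and $\psi=a\min\{(|x|-R)_+,R/2\}$. The function $\psi$ is bounded and $|\nabla\psi|\le a$, so
$$\frac d{ds}\int e^{2\psi}v^2\le-\int e^{2\psi}|\nabla v|^2+4a^2\int e^{2\psi}v^2 .$$
Hence $\int_0^t\!\int e^{2\psi}|\nabla v|^2\le e^{4a^2t}\|\varphi\|_2^2$, and therefore
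$$\int_0^t\!\int_{|x|\ge3R/2}|\nabla v|^2\le e^{4a^2t-aR}\|\varphi\|_2^2=e^{-R^2/(16t)}\|\varphi\|_2^2.$$
Let $0\le\chi\le1$ equal $1$ on $B_{3R/2}$ and $0$ outside $B_{2R}$, with $|\nabla\chi|\le2/R$. Then
$$\int\varphi-\int\chi P_t\varphi=\int_0^t\!\int\nabla\chi\cdot\nabla v,$$
and Cauchy–Schwarz finishes the proof. ∎

Assume (V). For $k\ge0$ set
$$R_k=2^k,\qquad L_k=R_k+\log V(4R_k)\ge2,\qquad \tau_k=\frac{R_k^2}{64L_k}.$$
The part of the integral (V) over $[4R_k,8R_k]$ is at most $CR_k^4/\log^3V(4R_k)$. Also $R_k^4/L_k^3\ge\frac18\min\{1,R_k^4/\log^3V(4R_k)\}$. Consequently
$$\sum_k\frac{\tau_k^2}{L_k}=\infty,\qquad\sum_k\tau_k=\infty,\qquad\sum_k\frac1{L_k}<\infty.\tag{3}$$

**Step 1: a solution with bounded logarithmic time derivative.** Let $g\in C_c^\infty(M)$ satisfy $0\le g\le1$ and $0<\int g\le1$. Put
$$f=\int_0^\infty e^{-s}P_sg\,ds,\qquad u(t)=P_tf=e^t\int_t^\infty e^{-s}P_sg\,ds .$$
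Then $0<u\le1$, $\int u\le\int f\le1$, and
$$\partial_tu=u-P_tg.\tag{4}$$
Since $f$ is continuous and positive, $g\le C_0f$ for some $C_0\ge1$. Thus $0\le P_tg\le C_0u$, and
$$w:=\frac{\partial_tu}u\quad\text{satisfies}\quad|w|\le C_0 .$$

**Step 2: location of the mass.** Fix an integer $n$, to be chosen later. Put $t_n=0$ and $t_{k+1}=t_k+\tau_k$ for $k\ge n$.

Apply Lemma 1 to $\varphi=u(t_k)1_{B_{R_k}}$, which has $\|\varphi\|_2\le1$. For times up to $\tau_k$, the error term is at most $e^{L_k/2-2L_k}\le e^{-R_k}$. So
$$\int_{B_{R_{k+1}}}u(t)\ge\int_{B_{R_k}}u(t_k)-e^{-R_k}\qquad(t_k\le t\le t_{k+1}).$$
By induction, for $k\ge n$ and $t_k\le t\le t_{k+1}$,
$$\int_{B_{2R_k}}u(t)\ge\int f-\varepsilon_n,\qquad \varepsilon_n:=\int_{M\setminus B_{R_n}}f+\sum_{j\ge n}e^{-R_j}.\tag{5}$$
Since $t_k\to\infty$ and $\varepsilon_n\to0$, we get $\int u(t)=\int f$ for all $t$. As $f>0$, it follows that $M$ is stochastically complete.

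**Step 3: the Fisher information in space.** Let $0\le\chi_k\le1$ equal $1$ on $B_{2R_k}$ and $0$ outside $B_{3R_k}$, with $|\nabla\chi_k|\le1/R_k$. Put $J_k(t)=\int\chi_k^2|\nabla u|^2/u$. We claim that
$$\int_{t_k}^{t_{k+1}}J_k\,dt\le9L_k\qquad(k>n).\tag{6}$$

Split $B_{3R_k}$ according to whether $u\ge e^{-2L_k}$. For $j=1,2$ we have $\sqrt u\,|\log u|^j\le3$, and $\mu(B_{3R_k})\le e^{L_k}$. This gives
$$\int_{B_{3R_k}}u|\log u|^j\le(2L_k)^j+3 .$$
Hence $S=\int\chi_k^2(u-u\log u)$ satisfies $0\le S\le4L_k$, and
$$S'=J_k+2\int\chi_k\log u\,\nabla\chi_k\cdot\nabla u\ \ge\ \frac{J_k}2-2\int|\nabla\chi_k|^2u\log^2u\ \ge\ \frac{J_k}2-\frac{10L_k^2}{R_k^2}.$$
Integrating over an interval of length $\tau_k$ proves (6).

**Step 4: the Fisher information in time.** Put
$$I(t)=\int uw^2,\qquad D(t)=\int u|\nabla w|^2 .$$
Both $u$ and $uw$ solve the heat equation, so $\partial_tw=\Delta w+2\nabla\log u\cdot\nabla w$. Therefore the nonnegative function $z=u(C_0^2-w^2)$ satisfies
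$$(\partial_t-\Delta)z=2u|\nabla w|^2 .$$
Integrate (F3) over $M$ and use stochastic completeness. This gives
$$I(t)+2\int_s^tD\le I(s)\le C_0^2\qquad(0<s<t).$$
Thus $I$ is nonincreasing and $\int_0^\infty D\,dt<\infty$.

**Step 5: $I(t)\to0$.** Suppose instead that $I(t)\ge2\delta>0$ for all $t$. Choose $n$ with $C_0^2\varepsilon_n\le\delta$. Let $k>n$ and $t\in[t_k,t_{k+1}]$. By (5), $\int\chi_k^2uw^2\ge\delta$. Since $uw=\Delta u$, we can integrate by parts:
$$\delta\le\int\chi_k^2\,w\,\Delta u=-\int\chi_k^2\nabla w\cdot\nabla u-2\int\chi_kw\,\nabla\chi_k\cdot\nabla u\le\sqrt{J_k}\Big(\sqrt D+\frac{2C_0}{R_k}\Big).$$
Integrate over $[t_k,t_{k+1}]$ and apply Cauchy–Schwarz and (6). The result is
$$\frac{\delta^2\tau_k^2}{9L_k}\le2\int_{t_k}^{t_{k+1}}D\,dt+\frac{C_0^2}{8L_k}.$$
By (3) and Step 4, the right side is summable in $k$ and the left side is not. This contradiction proves $I(t)\to0$.

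**Step 6: conclusion.** By Cauchy–Schwarz, $\|\partial_tu(t)\|_1\le\sqrt{I(t)}$. By (4), $P_tg=u-\partial_tu$. Hence
$$\|P_{t+s}g-P_tg\|_1\le(s+2)\sqrt{I(t)}\to0 .$$
The functions $g$ of Step 1 span a dense subspace of $L^1$, and $P_t$ is a contraction. This proves Theorem A(1). ∎

## 3. The mass function

In this section $M$ is arbitrary.

### 3.1 Construction

Let $(X_t,\mathbb P_x)$ be the minimal diffusion generated by $\Delta$, on its canonical path space with filtration $\mathcal F_t$. If it explodes, it is absorbed at a cemetery point, where all functions are set equal to $0$. Let $\mathcal I$ be the $\sigma$-field of events invariant under all time shifts, and let $\Omega_0\in\mathcal I$ be the event of no explosion.

If $Z$ is bounded, $\mathcal I$-measurable and zero off $\Omega_0$, then $H(x)=\mathbb E_xZ$ satisfies $P_tH=H$ by the Markov property. So $H$ is harmonic. By Harnack's inequality,
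$$\mathbb P_x(E\cap\Omega_0)\le C_x\,\mathbb P_o(E\cap\Omega_0)\qquad(E\in\mathcal I),\tag{7}$$
with $C_x$ locally bounded.

For $f\in L^1$, the Radon–Nikodym theorem therefore gives an $\mathcal I$-measurable variable $Z_f$, zero off $\Omega_0$, such that
$$\int f(x)\,\mathbb P_x(E\cap\Omega_0)\,d\mu(x)=\mathbb E_o[Z_f1_E]\quad(E\in\mathcal I),\qquad\mathbb E_o|Z_f|\le\|f\|_1 .\tag{8}$$
Define
$$m_f(x)=\mathbb E_xZ_f .$$
Truncating $Z_f$ and using (7) shows that $m_f$ is a locally uniform limit of harmonic functions. So it is harmonic, and $|m_f(x)|\le C_x\|f\|_1$.

The Markov property gives $m_f(X_t)=\mathbb E_o[Z_f\mid\mathcal F_t]$. Hence $\|m_fh_t\|_1\le\|f\|_1$, and by martingale convergence
$$\epsilon(a):=\mathbb E_o|Z_f-m_f(X_a)|\to0\qquad(a\to\infty).$$

Let $\mathcal K\subset L^1$ be the closed span of $\{P_s\varphi-\varphi:\varphi\in L^1,\ s>0\}$. Put $\mathcal E(t)=P_tf-m_fh_t$, so that $\|\mathcal E(t)\|_1\le2\|f\|_1$.

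**Lemma 2.** *For $a,s>0$,*
$$\|\mathcal E(a+s)-P_s\mathcal E(a)\|_1\le\epsilon(a),\qquad\operatorname{dist}_{L^1}(\mathcal E(a),\mathcal K)\le\epsilon(a).$$

*Proof.* We have
$$\big(\mathcal E(a+s)-P_s\mathcal E(a)\big)(y)=\int h_a(x)h_s(x,y)\big(m_f(x)-m_f(y)\big)\,d\mu(x).$$
The $L^1$ norm of this is at most $\mathbb E_o|m_f(X_a)-m_f(X_{a+s})|$. By the conditional Jensen inequality, that is at most $\epsilon(a)$.

For the second bound, let $H\in L^\infty$ annihilate $\mathcal K$, with $|H|\le1$. Then $H$ has a smooth version with $P_sH=H$ for all $s$. So $H(X_t)$ is a bounded martingale under each $\mathbb P_x$. Its limit $H_\infty=\limsup_{t\to\infty}H(X_t)$ is $\mathcal I$-measurable and vanishes off $\Omega_0$. By (8) and the martingale property,
$$\int(P_af)H=\int fH=\mathbb E_o[Z_fH_\infty],\qquad\int m_fh_aH=\mathbb E_o[m_f(X_a)H_\infty].$$
Thus $|\int\mathcal E(a)H|\le\epsilon(a)$, and the Hahn–Banach theorem gives the claim. ∎

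### 3.2 Proof of Theorem D

Let $\eta_\lambda(s)=\lambda^{-1}\eta(s/\lambda)$, extended by $0$ to $s\le0$. For fixed $a$, continuity of translation in $L^1(\mathbb R)$ gives $\|\eta_\lambda(\cdot-a)-\eta_\lambda\|_1\to0$.

It follows that $\|Q_\lambda\varphi\|_1\to0$ for every $\varphi\in\mathcal K$. It also follows that, in $L^1(M)$,
$$Q_\lambda f-m_fq_\lambda=\int\mathcal E(s)\eta_\lambda(s)\,ds=\int\mathcal E(a+s)\eta_\lambda(s)\,ds+o(1).$$
By Lemma 2,
$$\limsup_{\lambda\to\infty}\|Q_\lambda f-m_fq_\lambda\|_1\le\epsilon(a)+\limsup_{\lambda\to\infty}\|Q_\lambda\mathcal E(a)\|_1\le2\epsilon(a).$$
Let $a\to\infty$.

Now let $M$ be stochastically complete. If (M) holds, apply it to $H(x)=\mathbb P_x(E)$ with $E\in\mathcal I$. Then (8) gives $Z_f=\int f$, so $m_f\equiv\int f$.

Conversely, every bounded harmonic $H$ satisfies $P_tH=H$ by (F2). Hence
$$\int\Big(Q_\lambda f-\Big(\int f\Big)q_\lambda\Big)H=\int fH-H(o)\int f .$$
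So convergence with constant mass forces (M). The same computation applies with $P_t,h_t$ in place of $Q_\lambda,q_\lambda$. ∎

### 3.3 End of the proof of Theorem A

**Proposition 3.** *On a stochastically complete manifold, statements (1), (2) and (3) of Theorem A are equivalent to each other and to the following:*

*(3′) For each $f\in L^1$ there is a measurable function $m$ with $\|P_tf-mh_t\|_1\to0$.*

*Proof.* A(1)⇒A(2). Let $U$ be a bounded ancient solution and let $f\in L^1$. By (F2),
$$\int f\,\big(U(t)-U(t-s)\big)=\int(P_{T+s}f-P_Tf)\,U(t-s-T)\to0\qquad(T\to\infty).$$

A(2)⇒A(1). Let $g=P_sf-f$. The norm $\|P_tg\|_1$ decreases to a limit $c$. A subsequence of $U_n(t)=P_{n+t}(\operatorname{sgn}P_ng)$ converges locally uniformly to a bounded ancient solution $U$, and $\int g\,U(0)=c$. By assumption $U$ is a bounded harmonic function. So $P_sU=U$, and $c=0$.

A(1)⇒A(3). By A(1), $\|P_t\varphi\|_1\to0$ for $\varphi\in\mathcal K$. Lemma 2 then gives $\limsup_t\|\mathcal E(t)\|_1\le2\epsilon(a)$ for every $a$.

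A(3)⇒(3′) is trivial.

(3′)⇒A(1). Taking $f=h_s$, we get $m$ with $\|h_{t+s}-mh_t\|_1\to0$. For $0<\delta<1$, let $a_+(t)$ and $a_-(t)$ be the integrals of $h_t$ over $\{m>1+\delta\}$ and $\{m<1-\delta\}$. Then
$$a_+(t+s)\ge(1+\delta)a_+(t)-o(1),\qquad a_-(t+s)\le(1-\delta)a_-(t)+o(1).$$
Taking upper limits shows that $a_\pm(t)\to0$. Hence $\limsup\|h_{t+s}-h_t\|_1\le\delta$. Therefore $\|h_{t+s}-h_t\|_1\to0$ for every $s$.

Now let $f\in C_c(M)$. Then $|f|\le Ch_1$ for some $C$, so $|P_tf|\le Ch_{t+1}$. Let $m$ be given by (3′) for this $f$, and let $m'$ be its truncation to $[-C,C]$. Pointwise,
$$|P_tf-m'h_t|\le|P_tf-mh_t|+C|h_{t+1}-h_t|.$$
Therefore $\|P_{t+s}f-P_tf\|_1\le C\|h_{t+s}-h_t\|_1+o(1)\to0$. Density of $C_c(M)$ completes the proof. ∎

Section 2 showed that (V) implies stochastic completeness and A(1). Proposition 3 gives A(2) and A(3). Then A(4) follows as at the end of §3.2. This proves Theorem A. ∎

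## 4. Proof of Theorem B

**Lemma 4.** *Let $W$ be smooth and complex-valued, let $\chi\ge0$ be Lipschitz with compact support, and let $p\ge4$. Put*
$$\Lambda=\int\chi^p|W|^{p-2}\,\overline W\,\Delta W,\qquad G^2=\int\chi^{p-2}|W|^p|\nabla\chi|^2 .$$
*Then $|\operatorname{Im}\Lambda|\le\sqrt p\,\big(-\operatorname{Re}\Lambda+\tfrac32pG^2\big)$.*

*Proof.* On $\{W\ne0\}$ write $\overline W\nabla W/|W|=\xi+i\zeta$ with real vector fields $\xi=\nabla|W|$ and $\zeta$. Integration by parts gives
$$-\Lambda=\int\chi^p|W|^{p-2}\big((p-1)|\xi|^2+|\zeta|^2+i(p-2)\,\xi\cdot\zeta\big)+p\int\chi^{p-1}|W|^{p-1}(\xi+i\zeta)\cdot\nabla\chi .$$
Let $E_1^2=\int\chi^p|W|^{p-2}|\xi|^2$ and $E_2^2=\int\chi^p|W|^{p-2}|\zeta|^2$. By Cauchy–Schwarz,
$$-\operatorname{Re}\Lambda\ge(p-1)E_1^2+E_2^2-pE_1G\ge\tfrac p2E_1^2+E_2^2-pG^2,$$
$$|\operatorname{Im}\Lambda|\le p(E_1+G)E_2\le\sqrt p\,\big(\tfrac p2E_1^2+\tfrac p2G^2+E_2^2\big).$$
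Combining the two inequalities proves the lemma. ∎

Let $U\in\mathcal P_d$ and put $\nu=3d/2$. We extend $U$ to all times, as is also done in [LQSZ]. We then show that its Fourier transform in $t$ is supported at the origin.

**Step 1: extension to $t>0$.** Let $F=U(0,\cdot)$. Take $T\ge1$, $0<t\le T$ and $q=2T^2$. Jensen's inequality gives $(P_t|F|)^{q/2}\le P_t(|F|^{q/2})$. By (F4),
$$\int_{B_{\sqrt T}}(P_t|F|)^q\le e^{1/2}\int|F|^qe^{-|x|^2/(4T)}\le\big(C(qT)^{d/2}\big)^q\int e^{-|x|^2/(8T)} .$$
By Young's inequality, the last integral is at most
$$\sum_{j\ge0}e^{C(j+1)^{4/3}-j^2/(8T)}\le e^{C'T^2}.$$
Hence $\|P_t|F|\|_{L^q(B_{\sqrt T})}\le CT^{\nu}$.

Define $U(t)=P_tF$ for $t>0$. Taking $T=R^2+t$ and using Hölder's inequality, we obtain
$$\|U(t)\|_{L^p(B_R)}\le C\,V(R)^{1/p}(R^2+|t|)^{\nu}\qquad(t\in\mathbb R,\ R\ge1,\ 1\le p\le R^2),\tag{9}$$
with $C$ independent of $t,R,p$. For $t\le0$ this follows directly from $U\in\mathcal P_d$.

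Approximating $F$ by compactly supported cutoffs and using dominated convergence gives $(\partial_t-\Delta)(1_{t>0}U)=\delta_0\otimes F$. Also $(\partial_t-\Delta)(1_{t<0}U)=-\delta_0\otimes F$. So $U$ is a distributional solution on $\mathbb R\times M$, and hence a smooth one.

**Step 2: localization in frequency.** Fix $\omega\in\mathbb R\setminus\{0\}$. Let $\kappa$ be a Schwartz function on $\mathbb R$ with $\hat\kappa(y)=iy$ for $|y|\le1$, where $\hat\kappa(y)=\int\kappa(s)e^{-isy}ds$. Put
$$c_\kappa=\int|\kappa(s)|(1+|s|)^{\nu+1}ds,\qquad\delta=\frac{|\omega|}{2c_\kappa}.$$
Let $\gamma$ be any Schwartz function with $\hat\gamma$ supported in $[\omega-\delta,\omega+\delta]$. Let $W=\gamma*U$, the convolution being in $t$. We shall prove that $W=0$.

The function $W$ is a smooth solution on $\mathbb R\times M$. Both $W$ and $\partial_tW$ satisfy (9), with a different constant. Comparing Fourier transforms shows that
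$$\partial_tW-i\omega W=\kappa_\delta*W,\qquad\kappa_\delta(s)=\delta^2\kappa(\delta s)e^{i\omega s}.\tag{10}$$

**Step 3: an estimate at one scale.** Let $R^2\ge1/\delta$ and $2\nu+4\le p\le R^2$. Put
$$\theta(t)=(1+|t|/R^2)^{-\nu-2/p}.$$
Let $0\le\chi\le1$ equal $1$ on $B_R$ and $0$ outside $B_{2R}$, with $|\nabla\chi|\le1/R$. Set
$$Y=\|\theta\chi W\|_{L^p(\mathbb R\times M)},\qquad Y_*=\|\theta W\|_{L^p(\mathbb R\times B_{2R})}.$$
By (9), $Y\le Y_*<\infty$.

Since $\theta(t)\le(1+\delta|s|)^{\nu+1}\theta(t-s)$, identity (10) and Minkowski's inequality give
$$\|\theta\chi(\partial_tW-i\omega W)\|_p\le\delta c_\kappa Y=\tfrac12|\omega|Y .$$
Let $\Lambda(t)$ and $G(t)$ be the quantities of Lemma 4 for $W(t,\cdot)$. Since $\Delta W=\partial_tW$, Hölder's inequality yields
$$\Big|\int\theta^p\operatorname{Im}\Lambda\,dt\Big|\ge\tfrac12|\omega|Y^p .$$

Next, $\operatorname{Re}\Lambda=\frac1p\frac d{dt}\int\chi^p|W|^p$. We integrate by parts in $t$; the boundary terms vanish by (9). This gives
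$$-\int\theta^p\operatorname{Re}\Lambda\,dt=\iint\theta^{p-1}\theta'\chi^p|W|^p\le\frac{\nu+1}{R^2}Y^p .$$
Finally, $\int\theta^pG^2dt\le R^{-2}Y^{p-2}Y_*^2$ by Hölder's inequality.

Insert these three bounds in Lemma 4 and use $\nu+1\le p/2$. We get $\frac12|\omega|Y^p\le2p^{3/2}R^{-2}Y^{p-2}Y_*^2$, that is,
$$Y\le\frac{2p^{3/4}}{|\omega|^{1/2}R}\,Y_* .\tag{11}$$

**Step 4: iteration.** Choose $\varepsilon>0$ so small that
$$c:=2e\,\varepsilon^{3/4}|\omega|^{-1/2}<4^{-\nu}.$$
Put $R_k=2^k$ and $p_k=\varepsilon R_k^{4/3}$. Let $\theta_k$ be the corresponding weight, and put
$$Y_k=\|\theta_kW\|_{L^{p_k}(\mathbb R\times B_{R_k})}.$$
For all large $k$, Step 3 applies to $(R_k,p_k)$. The hypothesis $\log V(r)=o(r^{4/3})$ also gives, for all large $k$,
$$2R_{k+1}^2V(R_{k+1})\le e^{p_k}.\tag{12}$$

Define $q_k$ by $1/q_k=1/p_k-1/p_{k+1}$. Then
$$\theta_k(t)\le\theta_{k+1}(t)\,(1+|t|/R_{k+1}^2)^{-2/q_k}.$$
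Since $\int_{\mathbb R}(1+|t|/R^2)^{-2}dt=2R^2$, Hölder's inequality and (12) give
$$\|\theta_kW\|_{L^{p_k}(\mathbb R\times B_{R_{k+1}})}\le\big(2R_{k+1}^2V(R_{k+1})\big)^{1/q_k}\,Y_{k+1}\le e\,Y_{k+1}.$$
By (11), $Y_k\le c\,Y_{k+1}$ for all large $k$.

On the other hand, (9) and (12) give $Y_k\le C4^{\nu k}$. Hence $Y_k\le Cc^j4^{\nu(k+j)}\to0$ as $j\to\infty$. So $Y_k=0$ for all large $k$, and $W=0$.

**Step 5: conclusion.** For $\varphi\in C_c^\infty(M)$, the function $t\mapsto\int U(t)\varphi$ has polynomial growth. By Step 4, its Fourier transform vanishes near every $\omega\neq0$. So it is a polynomial. Its growth as $t\to-\infty$ bounds its degree by $d/2$. Therefore
$$U(t,x)=\sum_{0\le j\le d/2}t^jF_j(x).$$

The dimension count now follows [CM]. For fixed $x$, the polynomial $s\mapsto U(s(1+|x|)^2,x)$ is bounded by $C(1+|x|)^d$ on $[-1,0]$. Its coefficients obey a bound of the same form, so $|F_j(x)|\le C(1+|x|)^{d-2j}$. The leading coefficient of $U$ is harmonic. Thus, if $\mathcal P_d$ is filtered by degree in $t$, the $j$-th quotient embeds in $\mathcal H_{d-2j}$. This proves (2). ∎

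## 5. Proof of Theorem C

Let $b:\mathbb R\to[0,\infty)$ be smooth and nondecreasing, with $b=0$ on $(-\infty,0]$, $b(r)\to\infty$ as $r\to\infty$, and $b(r)\le r$ for large $r$. Put $\beta(r)=\int_0^rb$. On $\mathbb R\times(\mathbb R/2\pi\mathbb Z)^2$ take the metric
$$dr^2+e^{\beta(r)(1+4\sin r)}dy_1^2+e^{\beta(r)(1-4\sin r)}dy_2^2 .$$
Its volume density is $e^{\beta}$, and
$$\Delta=\partial_r^2+b\,\partial_r+e^{-\beta(1+4\sin r)}\partial_{y_1}^2+e^{-\beta(1-4\sin r)}\partial_{y_2}^2 .$$
Take $o$ on $\{r=0\}$. Then $|r|\le|x|\le|r|+C$. So the metric is complete, and
$$\log V(R)\le\beta(R)+\log(8\pi^2R)\qquad(R\ge1).\tag{13}$$
The right side is $O(R^2)$, so the manifold is stochastically complete by the classical volume test.

**Harmonic functions.** Let $H$ be harmonic of polynomial growth. Let $H_n(r)$, $n\in\mathbb Z^2$, be its Fourier coefficients in $y$. They grow polynomially and satisfy
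$$(e^\beta H_n')'=e^\beta v_nH_n,\qquad v_n=n_1^2e^{-\beta(1+4\sin r)}+n_2^2e^{-\beta(1-4\sin r)} .$$

Suppose that $n\ne0$ and $H_n\not\equiv0$. On $r\le0$, polynomial growth forces $H_n$ to be a multiple of $e^{|n|r}$. Normalize the multiple to be $1$. Then $H_n>0$ and $H_n'>0$ on $\mathbb R$.

Each of the inequalities $\sin r\le-\frac12$ and $\sin r\ge\frac12$ holds on intervals of length $2\pi/3>2$. So $v_n\ge e^\beta$ on $[a,a+2]$, for all $a$ in some arithmetic progression of step $2\pi$. For large $a$ we have $\beta(a+2)\le2\beta(a)$, because $\beta(a+2)-\beta(a)\le2(a+2)$ and $\beta(a)/a\to\infty$. On such an interval,
$$H_n'(r)\ge e^{2\beta(a)-\beta(a+2)}(r-a)H_n(a)\ge(r-a)H_n(a).$$
Hence $H_n(a+2\pi)\ge H_n(a+2)\ge3H_n(a)$. This is exponential growth, a contradiction.

It follows that $H=c_1+c_2\int_0^re^{-\beta}$. So $\dim\mathcal H_d\le2$. The integral equals $r$ for $r\le0$, so the manifold is Liouville.

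**Time-periodic solutions.** For $\omega>0$, let $\phi_\omega(r)$ solve
$$\phi''+b\phi'=i\omega\phi,\qquad\phi(r)=e^{\sqrt{i\omega}\,r}\ \text{ for }r\le0,$$
where $\operatorname{Re}\sqrt{i\omega}>0$. Then $U_\omega=\operatorname{Re}(e^{i\omega t}\phi_\omega)$ solves the heat equation, and $U_\omega(t,o)=\cos\omega t$.

Choose $r_0$ with $b(r_0)>0$. For $r\ge r_0$ put $\psi=\phi'-i\omega\phi/b$. Then
$$\phi'=\frac{i\omega}b\phi+\psi,\qquad\psi'=-\Big(b+\frac{i\omega}b\Big)\psi+\frac{\omega^2+i\omega b'}{b^2}\phi .$$
So, almost everywhere,
$$|\phi|'\le|\psi|,\qquad|\psi|'\le-b|\psi|+(\omega^2+\omega b')b^{-2}|\phi|.$$
Hence $N=|\phi|+|\psi|/b$ satisfies $N'\le(\omega^2+\omega b')b^{-3}N$. Since $\int_{r_0}^\infty b'b^{-3}<\infty$,
$$|\phi_\omega(r)|\le C_\omega\exp\Big(\omega^2\int_{r_0}^rb^{-3}\Big)\qquad(r\ge r_0).\tag{14}$$
For $r\le r_0$, the function $\phi_\omega$ is bounded.

**Proof of (a).** Let $b_0(r)=\frac12\min\{L(r)/r,r\}$ for $r\ge1$, and $b_0(r)=0$ for $r<1$. Let $b$ be the convolution of $b_0$ with a smooth probability density supported in $[0,1]$.

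Then $b_0(r-1)\le b(r)\le b_0(r)$. So $b$ has the required properties, $\int^\infty b^{-3}<\infty$, and $\beta\le L/2$ on $[1,\infty)$. By (13), $\log V(r)\le L(r)$ for large $r$. By (14), $U_\omega$ is bounded. The last assertion of (a) follows from Proposition 3.

**Proof of (b).** Take $b(r)=\varepsilon r^{1/3}$ for $r\ge1$. By (13), $\log V(r)\le\varepsilon r^{4/3}$ for large $r$. By (14),
$$|\phi_\omega|\le C_\omega(1+|r|)^{\omega^2/\varepsilon^3}.$$
So $\mathcal P_d$ contains the linearly independent functions $U_\omega$ with $0<\omega\le(d\varepsilon^3)^{1/2}$. None of them is a polynomial in $t$. ∎

**Remark.** By Bishop's comparison theorem, Theorem A applies whenever $\operatorname{Ric}\ge-C(1+|x|)^{2/3}$. The exponent $2/3$ is also sharp. The surface $dr^2+e^{2\beta}dy^2$ has curvature $-(b'+b^2)$ and the same radial equation. By (14), it carries nonconstant bounded time-periodic solutions if $b(r)=r^\alpha$ for large $r$, with $1/3<\alpha\le1$.

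## 6. Symmetric spaces

We return to the setting of [P1]. Let $\mathbb X=G/K$ be a symmetric space of noncompact type, with $o=eK$. Let $A(x)$ be the $\mathfrak a$-component in the Iwasawa decomposition $G=N(\exp\mathfrak a)K$, and let $\rho$ be the half sum of the positive roots, with multiplicities. Let $\mathcal B=K/\mathbb M$ be the Furstenberg boundary, with its $K$-invariant probability measure. The Poisson kernel is
$$\mathsf p(x,k\mathbb M)=e^{2\langle\rho,A(k^{-1}x)\rangle}.$$

We use two classical theorems; see also [GJT].

* **Furstenberg [Fu].** The map $\varphi\mapsto\int_{\mathcal B}\mathsf p(\cdot,\xi)\varphi(\xi)\,d\xi$ is an isometry of $L^\infty(\mathcal B)$ onto the space of bounded harmonic functions, and it sends $1$ to $1$.
* **Karpelevich [Ka].** The function $\Phi=e^{\langle\rho,A\rangle}$ is a minimal positive solution of $(\Delta+|\rho|^2)\Phi=0$. That is, every solution $v$ with $0\le v\le C\Phi$ is a multiple of $\Phi$.

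**Corollary 5.** *For $f\in L^1(\mathbb X)$ put $\hat f(\xi)=\int f(y)\,\mathsf p(y,\xi)\,dy\in L^1(\mathcal B)$. The conclusions of Theorems A and D hold with*
$$m_f(x)=\int_{\mathcal B}\mathsf p(x,\xi)\hat f(\xi)\,d\xi .$$
*Convergence with the constant mass $\int f$ holds if and only if $\hat f$ is constant almost everywhere.*

For $K$-invariant $f$, the function $\hat f$ is constant. This recovers [P1, Theorem 1.1].

*Proof.* Here $\log V(r)=O(r)$, so (V) holds. By martingale convergence, $Z\mapsto\mathbb E_\cdot Z$ is an isometry of $L^\infty(\mathcal I,\mathbb P_o)$ onto the bounded harmonic functions. With Furstenberg's theorem, this gives a unital surjective linear isometry $\iota:L^\infty(\mathcal B)\to L^\infty(\mathcal I,\mathbb P_o)$ such that
$$\mathbb E_x\iota\varphi=\int_{\mathcal B}\mathsf p(x,\xi)\varphi(\xi)\,d\xi .$$
By the Banach–Stone theorem, $\iota$ is multiplicative.

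If $f$ has compact support, then $\hat f$ is bounded and
$$\mathbb E_o[\iota\hat f\cdot\iota\varphi]=\int_{\mathcal B}\hat f\varphi=\int f(x)\,\mathbb E_x\iota\varphi\,dx .$$
By (8), $Z_f=\iota\hat f$, which gives the formula for $m_f$. For fixed $x$, both sides of the formula are continuous in $f\in L^1$, so it holds in general.

Finally, (M) says that $\int_{\mathcal B}\hat f\varphi=\int f\cdot\int_{\mathcal B}\varphi$ for all $\varphi\in L^\infty(\mathcal B)$. Since $\int_{\mathcal B}\hat f=\int f$, this holds exactly when $\hat f$ is constant. ∎

Now identify $\mathbb X$ with the group $S=N\exp\mathfrak a$, whose right Haar measure is $d_rx=\Phi^2dx$. The distinguished Laplacian is
$$\widetilde\Delta=\Phi^{-1}\circ(\Delta+|\rho|^2)\circ\Phi .$$
Let $\widetilde Q_t^\sigma$ be the kernel of its extension problem. The next corollary settles the question about the full class $L^1(S)$ in [P1, §5.4].

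**Corollary 6.** *For every $f\in L^1(S,d_rx)$ and every $\sigma\in(0,1)$,*
$$\Big\|f*\widetilde Q_t^\sigma-\Big(\int_Sf\,d_rx\Big)\widetilde Q_t^\sigma\Big\|_{L^1(S,d_rx)}\to0\qquad(t\to\infty).$$
*The same holds for the heat kernel of $\widetilde\Delta$. For each $p\in(1,\infty]$, some $f\in L^1(S,d_rx)$ has $f*\widetilde Q_t^\sigma\notin L^p(S,d_rx)$ for all $t\in\mathbb N$. So there is no $L^p$ analogue for the full class.*

Thus, for convergence in $L^1(S)$, the nonconstant mass function of [APZ, P1] can be replaced by the ordinary mass.

*Proof.* We have $\widetilde\Delta=\Delta+2\nabla\log\Phi\cdot\nabla$, which is the Laplacian of the measure $d_rx$. Since $|A(x)|\le|x|$, this measure has $\log V(r)=O(r)$.

If $H\ge0$ is bounded and $\widetilde\Delta H=0$, Karpelevich's theorem applied to $H\Phi$ shows that $H$ is constant. So the Liouville property holds, and Theorems A and D give the convergence.

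For the last assertion, let $Tf=f*\widetilde Q_t^\sigma$. This operator is nonzero and commutes with left translations. Left translation by $y$ multiplies the $L^p(d_rx)$ norm by $c(y)^{1/p}$, where $c$ is a nontrivial positive character of $S$. Hence $T$ is not bounded from $L^1$ to $L^p$.

The sets $\{f\in L^1:\|Tf\|_p\le j\}$ are closed by Fatou's lemma. They are convex and symmetric, so the unboundedness of $T$ implies that they have empty interior. Baire's theorem, applied over all $j,t\in\mathbb N$, gives the required $f$. ∎
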